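\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Sets of large density without infinite product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Erd\H{o}s sumset theorem has no analogue for products. For
every $\varepsilon>0$ there is a set $A\subseteq\N$ of natural density at least
$1-\varepsilon$ which contains no set $aBC+t$ with $B,C$ infinite and $a\neq0$,
$t$ rational. The gaps of $A$ can be made to grow arbitrarily slowly. This
answers a question of Ku\'s in the negative, and it strengthens counterexamples
of Li and Su and of Andreevski, which forbid only a product set and a sumset
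together. We then determine, for every polynomial $P$ with nonnegative integer
coefficients, what density forces a shift of $P(B_1,\dots,B_k)$ with all $B_i$
infinite. Any positive density suffices if $P$ is linear, density $1$ is exactly
what is needed if $P$ is multilinear but not linear, and otherwise no density
suffices.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s sumset theorem states that every set of positive integers with
positive upper Banach density contains $B+C$ for some infinite sets $B$ and $C$.
It was proved by Moreira, Richter and Robertson \cite{MRR}, and was extended to
any number of summands by Kra, Moreira, Richter and Robertson \cite{KMRR1}. The
problem of finding \emph{product sets}
\[
BC=\{bc\mid b\in B,\ c\in C\},\qquad B,C\text{ infinite},
\]
inside additively large sets is raised in \cite{KMRR2}, Section 5.1.

Throughout, $\N=\{1,2,\dots\}$, and an \emph{interval} is a finite nonempty set
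of consecutive positive integers. The word \emph{density}, unless qualified,
means natural density. The upper logarithmic density of $A$ is
$\limsup_N(\log N)^{-1}\sum_{n\in A,\,n\leq N}1/n$. It equals the density
whenever the latter exists.

Sets of positive upper logarithmic density have a good deal of multiplicative
structure. Davenport and Erd\H{o}s \cite{DE} showed that such a set $A$ contains
an infinite divisibility chain, and Richter \cite{R} showed that it contains
pairs $\{x+y-1,xy\}$ with $x,y\geq2$. Building on Richter's work, Ku\'s
(\cite{K}, Theorem 1.1) found half of a product set: there are increasing
sequences $(x_i)$ and $(y_j)$ such that
\begin{equation}\label{triangle}
x_i+y_j-1\in A\quad\text{and}\quad x_iy_j\in A\qquad\text{whenever }j<i.
\end{equation}
For colorings, Zhang and Zhuge \cite{ZZ} proved that in every finite coloring of
$\N$ some color class contains both $B+C$ and $BC$ for infinite sets $B$ and $C$.

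In the other direction, Andreevski (see \cite{K}, Proposition 1.3) gave a set of
logarithmic density $1/5$ which does not contain both $B+C-1$ and $BC$ for any
infinite $B,C$. Li and Su (\cite{LS}, Theorem 14.9) gave a set of positive
logarithmic density which does not contain both $B+C+t_1$ and $BC+t_2$ for any
infinite $B,C$ and any integers $t_1,t_2$. Both results answer Question 5.4 of
\cite{KMRR2}, but neither rules out a product set by itself. In fact
Andreevski's set contains one (\cite{K}, Remark 5.1). This led Ku\'s to ask
(\cite{K}, Question 1.4) whether, in every set of positive upper logarithmic
density, the sequences in \eqref{triangle} can be chosen so that $x_iy_j\in A$
for \emph{all} $i$ and $j$.

We show that they cannot, and that the sums play no part in the obstruction. Our
examples are dense even in very short intervals, in the following sense.

\begin{defn}
Let $h:\N\to\N$ tend to infinity. A set $A\subseteq\N$ has \emph{$h$-density}
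$\delta$ if for every $\eta>0$ there is an $N$ such that
\[
\bigl|\,|A\cap I|-\delta|I|\,\bigr|\leq\eta|I|
\]
for all intervals $I$ with $\min I\geq N$ and $|I|\geq h(\min I)$. The set $A$
has \emph{uniform density} $\delta$ if $|A\cap I|/|I|\to\delta$ as the length of
the interval $I$ tends to infinity.
\end{defn}

Fixing the left endpoint of $I$ and letting its length grow, we see that a set
of $h$-density $\delta$ has density $\delta$.

In Section \ref{products} we construct, for each $\varepsilon>0$ and each $h$, a
set of $h$-density at least $1-\varepsilon$ containing no shifted or dilated
product set. The same set shows that \eqref{triangle} cannot be extended by even
one infinite row of products $x_1y_j$. In Section \ref{polynomials} we treat
arbitrary polynomials in place of $xy$.

The proofs are elementary and combine two known devices. The first is to
separate typical integers from their products by counting prime factors from a
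finite set. Kurlberg, Lagarias and Pomerance \cite{KLP} used this to build
product-free sets of density close to $1$. The second is Straus's method of
meeting countably many requirements by deleting tails of sparse periodic sets
(see \cite{BBHS}). Ackelsberg \cite{A} applied it to several other questions
from \cite{KMRR2}. What we add is the observation that a single row and a single
column of a product set force both factors to be typical.

Section \ref{questions} discusses what remains open.

\section{Products of two infinite sets}\label{products}

We begin with a periodic set which handles all rows and columns of bounded size.

\begin{lem}\label{periodic}
Let $\eta>0$ and $L\in\N$. There is a set $T\subseteq\Z$ with the following
properties.
\begin{enumerate}
\item $T$ has a period $M$ which is coprime to each of $1,\dots,L$.
\item $T$ contains at least $(1-\eta)M$ residue classes modulo $M$.
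\item If $x,y,b,c\in\Z$ and $1\leq|x|,|y|\leq L$, then the three numbers $xc$,
$by$ and $bc$ are not all in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the sum of the reciprocals of the primes diverges, there is a finite set
$\mathcal P$ of primes greater than $L$ such that
\[
H=\sum_{p\in\mathcal P}\frac1p\geq\frac{20}{\eta}.
\]
For $n\in\Z$, let $f(n)$ be the number of $p\in\mathcal P$ with $p\mid n$, and
let $g(n)$ be the number of $p\in\mathcal P$ with $p^2\mid n$. Define
\[
T=\{n\in\Z\mid \tfrac34H\leq f(n)\leq\tfrac54H\text{ and }g(n)<\tfrac14H\}.
\]
This set has period $M=\prod_{p\in\mathcal P}p^2$, which gives (1).

For (2), choose $n$ uniformly at random modulo $M$. By the Chinese remainder
theorem the events $p\mid n$ are independent, with probabilities $1/p$. Hence
$f$ has mean $H$ and variance at most $H$, and Chebyshev's inequality shows that
$|f-H|>H/4$ with probability at most $16/H$. The mean of $g$ is
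$\sum_{p\in\mathcal P}p^{-2}<1$, so $g\geq H/4$ with probability at most $4/H$.
Thus $n\notin T$ with probability at most $20/H\leq\eta$.

For (3), suppose that $xc$ and $by$ are in $T$. No prime in $\mathcal P$ divides
$x$ or $y$, so
\[
f(c)=f(xc)\geq\tfrac34H\qquad\text{and}\qquad f(b)=f(by)\geq\tfrac34H.
\]
A prime of $\mathcal P$ dividing exactly one of $b,c$ is counted by $f(bc)$, and
one dividing both is counted by $f(bc)$ and by $g(bc)$. Therefore
\[
f(bc)+g(bc)\geq f(b)+f(c)\geq\tfrac32H.
\]
Every $n\in T$ has $f(n)+g(n)<\frac32H$, so $bc\notin T$.
\end{proof}

The next lemma lets us combine countably many such sets without losing control
of short intervals.

\begin{lem}\label{tails}
Let $U_1\subseteq U_2\subseteq\cdots$ be subsets of $\N$ such that $U_j$ has
uniform density $\delta_j$, and let $\delta=\lim_j\delta_j$. For every
$h:\N\to\N$ tending to infinity there is a set $A\subseteq\N$ of $h$-density
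$1-\delta$ such that $A\cap U_j$ is finite for each $j$.
\end{lem}

\begin{proof}
For each $j$ choose $K_j\in\N$ such that every interval $I$ satisfies
\begin{equation}\label{discrepancy}
\bigl|\,|U_j\cap I|-\delta_j|I|\,\bigr|\leq\frac{|I|}{j}+K_j.
\end{equation}
Put $S_j=K_1+\cdots+K_j$. Choose $0=n_0<n_1<n_2<\cdots$ so that, for all
$j\geq1$,
\[
n_j-n_{j-1}\geq jS_j\qquad\text{and}\qquad
h(n)\geq jS_{j+1}\ \text{ for all }n\geq n_j.
\]
Let $I_j=\N\cap[n_j,n_{j+1})$, and define
\[
A=\bigcup_{j\geq1}(I_j\setminus U_j).
\]
Since the sets $U_j$ increase, no element of $A\cap U_j$ is $n_j$ or larger.

Now let $I$ be an interval with $\min I\in I_j$, $\max I\in I_k$ and
$|I|\geq h(\min I)$, where $j\geq1$. Applying \eqref{discrepancy} to $U_\ell$
and $I\cap I_\ell$ for $j\leq\ell\leq k$, and summing, we get
\[
\bigl|\,|I\setminus A|-\delta|I|\,\bigr|
\leq\Bigl(\delta-\delta_j+\frac1j\Bigr)|I|+S_k.
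\]
We claim that $S_k\leq|I|/j$. If $k\leq j+1$, this holds because
$|I|\geq h(\min I)\geq jS_{j+1}$. If $k\geq j+2$, then $I$ contains $I_{k-1}$,
and so $|I|\geq n_k-n_{k-1}\geq kS_k$. The error is therefore at most
$(\delta-\delta_j+2/j)|I|$, and $j\to\infty$ as $\min I\to\infty$.
\end{proof}

We can now prove the main theorem. We write $uA+t$ for $\{un+t\mid n\in A\}$.

\begin{thm}\label{main}
Let $\varepsilon>0$ and let $h:\N\to\N$ tend to infinity. There is a set
$A\subseteq\N$ of $h$-density at least $1-\varepsilon$ with the following
property. For all $u\in\N$, $t\in\Z$ and nonzero $x,y\in\Z$, there is an $N$
such that no integers $b,c$ with $|b|,|c|\geq N$ satisfy
\[
\{xc,\ by,\ bc\}\subseteq uA+t.
\]
\end{thm}

\begin{proof}
Let $(u_j,t_j,L_j)$, for $j\geq1$, list all triples in $\N\times\Z\times\N$ with
$u_j\leq L_j$. Let $T_j$ and $M_j$ be given by Lemma \ref{periodic} with
$\eta=2^{-j}\varepsilon$ and $L=L_j$, and put
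\[
Z_j=\{n\in\N\mid u_jn+t_j\notin T_j\}.
\]
As $u_j$ is coprime to $M_j$, the map $n\mapsto u_jn+t_j$ permutes the residue
classes modulo $M_j$. So $Z_j$ is periodic, with density at most
$2^{-j}\varepsilon$. Each set $U_j=Z_1\cup\cdots\cup Z_j$ is then periodic, and
has uniform density at most $\varepsilon$. Let $A$ be given by Lemma
\ref{tails}. It has $h$-density at least $1-\varepsilon$.

Given $u,t,x,y$, choose $j$ with $u_j=u$, $t_j=t$ and $L_j\geq|x|,|y|$. Since
$A\cap Z_j$ is finite, there is an $N\geq1$ such that every element of $uA+t$ of
absolute value at least $N$ lies in $T_j$. If $|b|,|c|\geq N$, then $xc$, $by$
and $bc$ all have absolute value at least $N$. By Lemma \ref{periodic}(3) they
are not all in $T_j$, and hence they are not all in $uA+t$.
\end{proof}

\begin{cor}\label{noproduct}
The set $A$ of Theorem \ref{main} contains no set $aBC+t$ with $B,C\subseteq\Z$
infinite, $a,t\in\Q$ and $a\neq0$.
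\end{cor}

\begin{proof}
Suppose that $aBC+t\subseteq A$. Choose $u\in\N$ such that $ua$ and $ut$ are
integers, and put $B'=uaB$. Then $B'$ is an infinite set of integers and
$B'C\subseteq uA-ut$. Fix nonzero $x\in B'$ and $y\in C$. For all $b\in B'$ and
$c\in C$ the numbers $xc$, $by$ and $bc$ lie in $uA-ut$. Since $|b|$ and $|c|$
can be arbitrarily large, this contradicts the theorem.
\end{proof}

In particular, no shift of $A$ contains all products of two distinct elements of
an infinite set, because such a set splits into two infinite parts.

The next corollary answers Question 1.4 of \cite{K}. It uses only one of the
additional rows which that question asks for, and none of the sums.

\begin{cor}\label{onerow}
For every $\varepsilon>0$ there is a set $A\subseteq\N$ of density at least
$1-\varepsilon$ for which there are no increasing sequences $(x_i)$ and $(y_j)$
in $\N$ such that
\[
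x_iy_j\in A\ \text{ whenever }j<i,\qquad\text{and}\qquad
x_1y_j\in A\ \text{ for all }j.
\]
\end{cor}

\begin{proof}
Take $A$ from Theorem \ref{main} and suppose that such sequences exist. With
$x=x_1$, $y=y_1$, $b=x_{j+1}$ and $c=y_j$, the numbers $xc$, $by$ and $bc$ are
all in $A$. For large $j$ this contradicts the case $u=1$, $t=0$ of the theorem.
\end{proof}

A set of positive $h$-density meets every interval $[n,n+h(n))$ with $n$
sufficiently large. So we also have the following.

\begin{cor}\label{gaps}
For every $h:\N\to\N$ tending to infinity there is a set which meets
$[n,n+h(n))$ for all large $n$ and contains no product of two infinite sets.
\end{cor}

\section{Polynomial images of infinite sets}\label{polynomials}

We now pass from $xy$ to an arbitrary polynomial $P\in\Q[X_1,\dots,X_k]$. For
sets $B_1,\dots,B_k\subseteq\N$ we write
\[
P(B_1,\dots,B_k)=\{P(b_1,\dots,b_k)\mid b_i\in B_i\text{ for all }i\}.
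\]
We call $P$ \emph{multilinear} if it has degree at most $1$ in each variable.
Our first result is that a single dense set avoids all nonlinear polynomials at
once.

\begin{thm}\label{allpolys}
Let $\varepsilon>0$ and let $h:\N\to\N$ tend to infinity.
\begin{enumerate}
\item There is a set of $h$-density $1$ which contains no set
$P(B_1,\dots,B_k)$ with all $B_i$ infinite and $P$ not multilinear.
\item There is a set of $h$-density at least $1-\varepsilon$ which contains no
set $P(B_1,\dots,B_k)$ with all $B_i$ infinite and $P$ of total degree at least
$2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the fact that a nonzero polynomial cannot vanish identically on a
Cartesian product of infinite sets.

Let $Q_1,Q_2,\dots$ list the polynomials in $\Q[X]$ of degree at least $2$. Each
$Q_j$ is eventually strictly monotone, and $|Q_j(n+1)-Q_j(n)|\to\infty$. Hence
$Q_j(\N)\cap\N$ has uniform density $0$. By Lemma \ref{tails} there is a set
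$A_0$ of $h$-density $1$ which has finite intersection with every $Q_j(\N)$.

Suppose that $P$ has degree at least $2$ in some variable, say $X_1$, and that
all $B_i$ are infinite. Choose $b_i\in B_i$ for $i\geq2$ so that the leading
coefficient of $P$ with respect to $X_1$ does not vanish at $(b_2,\dots,b_k)$.
Then $P(X,b_2,\dots,b_k)=Q_j(X)$ for some $j$. The set $Q_j(B_1)$ is infinite,
so it is not contained in $A_0$. This proves (1).

For (2), let $A$ be given by Theorem \ref{main}. The set $A\cap A_0$ has the
same $h$-density as $A$. By (1), it is enough to consider a multilinear $P$ of
total degree at least $2$. Some two variables, say $X_1$ and $X_2$, occur
together in a monomial of $P$. Choose $b_i\in B_i$ for $i\geq3$ so that
\[
P(X,Y,b_3,\dots,b_k)=aXY+a_1X+a_2Y+a_0\qquad\text{with }a\neq0.
\]
Let $q\in\N$ be such that $r=qa_2/a$ and $s=qa_1/a$ are integers. The displayed
polynomial equals
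\[
\frac{a}{q^2}(qX+r)(qY+s)+t,\qquad\text{where }t=a_0-\frac{a_1a_2}{a}.
\]
Thus $P(B_1,\dots,B_k)$ contains $(a/q^2)BC+t$, where $B=qB_1+r$ and $C=qB_2+s$.
By Corollary \ref{noproduct}, this set is not contained in $A$.
\end{proof}

Theorem \ref{allpolys} is best possible. To show this we use the theorem of Kra,
Moreira, Richter and Robertson (\cite{KMRR1}, Theorem 1.1) that, for each $k$,
every set of positive upper Banach density contains $C_1+\cdots+C_k$ for some
infinite sets $C_1,\dots,C_k\subseteq\N$.

\begin{defn}
A set $A\subseteq\N$ \emph{realizes} $P$ if there are $t\in\Z$ and infinite sets
$B_1,\dots,B_k\subseteq\N$ such that $P(B_1,\dots,B_k)+t\subseteq A$.
\end{defn}

\begin{thm}\label{trichotomy}
Let $P$ be a polynomial in $X_1,\dots,X_k$ with nonnegative integer coefficients
which depends on each of these variables.
\begin{enumerate}
\item If $P$ has total degree $1$, then every set of positive upper Banach
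density realizes $P$.
\item If $P$ is multilinear of total degree at least $2$, then every set of
upper density $1$ realizes $P$, but for each $\varepsilon>0$ some set of density
at least $1-\varepsilon$ does not.
\item If $P$ is not multilinear, then some set of density $1$ does not realize
$P$.
\end{enumerate}
\end{thm}

\begin{proof}
The negative statements follow from Theorem \ref{allpolys}, applied to the
polynomials $P+t$.

For (1), write $P=a_0+a_1X_1+\cdots+a_kX_k$, where $a_i\geq1$ for $i\geq1$. Let
$A$ have positive upper Banach density, and take infinite sets $C_i$ with
$C_1+\cdots+C_k\subseteq A$. For each $i$ there is a residue $r_i$ with
$0\leq r_i<a_i$ such that
\[
B_i=\{b\in\N\mid a_ib+r_i\in C_i\}
\]
is infinite. Then $P(B_1,\dots,B_k)+r_1+\cdots+r_k-a_0\subseteq A$.

It remains to prove the positive part of (2). Let $A$ have upper density $1$. We
claim that, given finitely many pairs of integers $(u_\ell,t_\ell)$ with
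$u_\ell\geq1$ and $t_\ell\geq0$, there are infinitely many $n$ such that
$u_\ell n+t_\ell\in A$ for all $\ell$. Indeed, let
$D=\max_\ell(u_\ell+t_\ell)$, and let $N$ tend to infinity along a sequence on
which $A$ omits only $o(N)$ integers up to $N$. For $n\leq N/D$ each
$u_\ell n+t_\ell$ is at most $N$. So only $o(N)$ of these $n$ fail, which proves
the claim.

We now choose $z_1<z_2<\cdots$ so that $P(z_{i_1},\dots,z_{i_k})\in A$ whenever
$i_1,\dots,i_k$ are distinct. Suppose that $z_1,\dots,z_{n-1}$ have been chosen.
There are finitely many values of $P$ in which $z_n$ occurs as the latest
argument. By our assumptions on $P$, each has the form $uz_n+t$ with integers
$u\geq1$ and $t\geq0$. The claim therefore provides a suitable $z_n$. Finally,
split $\{z_n\mid n\in\N\}$ into disjoint infinite sets $B_1,\dots,B_k$. Then
$P(B_1,\dots,B_k)\subseteq A$.
\end{proof}

\section{Open Questions}\label{questions}

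Corollary \ref{gaps} shows that no unbounded restriction on the gaps of a set
forces it to contain a product set. It says nothing about bounded gaps, which
are the subject of Question 5.5 of \cite{KMRR2}. More generally, we do not know
which multilinear polynomials are realized by every set with bounded gaps.

Our sets are very sparse along the multiples of suitable integers, and this is
unavoidable. Suppose that there are $q\in\N$ and $\eta>0$ such that
$\{n\mid mqn\in A\}$ has lower density at least $\eta$ for every $m\in\N$. Take
a F{\o}lner sequence $(\Phi_j)$ in the multiplicative group $\Q_{>0}$ which
consists of positive integers divisible by $q$. Averaging over $n$ gives
$n_j\in\N$ with $|A\cap n_j\Phi_j|\geq\eta|\Phi_j|/2$. By \cite{MRR}, Theorem
1.3, a subset of a countable abelian group with positive upper density along a
F{\o}lner sequence contains a product of two infinite sets. Hence $BC\subseteq A$
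for some infinite $B,C\subseteq\Q_{>0}$. The additive group generated by $B$ is
contained in $c^{-1}\Z$ for any $c\in C$, so it has a positive generator $g$.
Then $B/g$ and $gC$ are sets of positive integers whose product lies in $A$.

It is therefore natural to repeat Ku\'s's question for sets which have the same
positive density in every arithmetic progression. We do not know the answer in
that case.

Finally, call $G\subseteq\N\times\N$ \emph{forced} if, for every set $A$ of
positive upper logarithmic density, there are injective sequences $(x_i)$ and
$(y_j)$ in $\N$ with $x_iy_j\in A$ for all $(i,j)\in G$. By \eqref{triangle},
the set $\{(i,j)\mid j<i\}$ is forced. By Theorem \ref{main}, $G$ is not forced
if, viewed as a bipartite graph, it has an infinite matching between the
neighbors of a left vertex and the neighbors of a right vertex. We do not have a
characterization of the forced graphs.

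\begin{thebibliography}{99}

\bibitem{A} E. Ackelsberg, Counterexamples to generalizations of the Erd\H{o}s
$B+B+t$ problem, arXiv preprint, 2024.

\bibitem{BBHS} M. Beiglb\"ock, V. Bergelson, N. Hindman, and D. Strauss,
Multiplicative structures in additively large sets, J. Combin. Theory Ser. A 113
(2006), 1219--1242.

\bibitem{DE} H. Davenport and P. Erd\H{o}s, On sequences of positive integers,
Acta Arith. 2 (1936), 147--151.

\bibitem{KMRR1} B. Kra, J. Moreira, F. K. Richter, and D. Robertson, Infinite
sumsets in sets with positive density, J. Amer. Math. Soc. 37 (2024), 637--682.

\bibitem{KMRR2} B. Kra, J. Moreira, F. K. Richter, and D. Robertson, Problems on
infinite sumset configurations in the integers and beyond, Bull. Amer. Math.
Soc. 62 (2025), 537--574.

\bibitem{KLP} P. Kurlberg, J. C. Lagarias, and C. Pomerance, Product-free sets
with high density, Acta Arith. 155 (2012), 163--173.

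\bibitem{K} J. Ku\'s, Infinite sumsets with multiplicative patterns,
arXiv:2612.17601, 2026.

\bibitem{LS} S. Li and Y. Su, Solutions to several problems on infinite sumset
configurations, arXiv:2610.39637, 2026.

\bibitem{MRR} J. Moreira, F. K. Richter, and D. Robertson, A proof of a sumset
conjecture of Erd\H{o}s, Ann. of Math. 189 (2019), 605--652.

\bibitem{R} F. K. Richter, Sums and products in sets of positive density, Algebra
\& Number Theory, to appear, arXiv:2507.00515.

\bibitem{ZZ} H. Zhang and Y. Zhuge, Infinite sets with monochromatic sums and
products, arXiv:2612.32334, 2026.

\end{thebibliography}
\end{document}
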